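\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{Theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bq}{\mathbf q}
\newcommand{\LW}{L^2_{\bq}W}

\title[The weighted Atiyah conjecture for the dihedral group]
{A short proof of the weighted Atiyah conjecture for the infinite
dihedral group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Okun and Scott that the
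Weighted Atiyah Conjecture holds for the infinite dihedral group. The
integers in their theorem are expressed through the ranks of five
matrices that do not depend on the Hecke parameters.
\end{abstract}

\maketitle

\section{Introduction}

A matrix over the rational group ring of a discrete group $W$ acts on
row vectors with entries in $L^2W$, and its kernel has a von Neumann
dimension. When the orders of the finite subgroups of $W$ are bounded,
the Strong Atiyah Conjecture predicts that this dimension is an integer
combination of the reciprocals of those orders. Linnell, Okun and
Schick \cite{LOS} verified the prediction for right-angled Coxeter
groups.

For a Coxeter system $(W,S)$ these dimensions can be deformed. Choose
positive numbers $\bq=(q_s)_{s\in S}$ that agree on conjugate
generators. The Hecke algebra $\bbR_{\bq}W$ has a basis $\{T_w\}$, with
$T_1=1$ and
\[T_sT_w=T_{sw},\qquad T_sT_{sw}=(q_s-1)T_{sw}+q_sT_w
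\qquad\text{whenever }|sw|>|w|.\]
The mirror images of these rules hold for right multiplication. Write
$q^w$ for the product of the parameters along a reduced word for $w$,
and complete the algebra to a Hilbert space $\LW$ with orthonormal
basis $e_w=T_w/\sqrt{q^w}$. A closed left-invariant subspace
$V\subseteq(\LW)^m$ has dimension
\[\dim_W^{\bq}V=\sum_{i=1}^m\ip{\pr_V\epsilon_i}{\epsilon_i},\]
where $\pr_V$ is the orthogonal projection and $\epsilon_i$ is the row
with $1$ in position $i$ and zeros elsewhere.

Davis, Dymara, Januszkiewicz and Okun \cite{DDJO} asked whether the
resulting weighted $L^2$-Betti numbers are piecewise rational in $\bq$.
Okun and Scott \cite{OS14} sharpened the question as follows. Each
finite standard parabolic subgroup $W_J$ has a growth polynomial
$W_J(\bq)=\sum_{w\in W_J}q^w$ and an idempotent
$a_J=W_J(\bq)^{-1}\sum_{w\in W_J}T_w$. Fix a matrix $M$ whose entries
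are noncommutative polynomials in the $a_J$ with rational coefficients,
and let $R_M$ be the operator $x\mapsto xM$. Their Weighted Atiyah
Conjecture says that $\dim_W^{\bq}\ker R_M$ is a combination of the
functions $1/W_J(\bq)$ with piecewise constant integer coefficients.

From now on $W=\langle s,t\mid s^2=t^2=1\rangle$. The idempotents are
then $1$, $a_s=(1+T_s)/(1+q_s)$ and $a_t=(1+T_t)/(1+q_t)$. The group
algebra maps to the Hecke algebra by $(1+s)/2\mapsto a_s$ and
$(1+t)/2\mapsto a_t$, and acts on $\LW$ through this map (see
Section~\ref{s:hecke}). A matrix as in the conjecture is therefore the
image, for every $\bq$, of a single matrix over the group algebra. So
the following result, the main theorem of \cite{OS14}, contains the
conjecture for this group.

\begin{Theorem}[Okun--Scott]
For every matrix $M$ over $\bbR W$ and all $q_s,q_t>0$,
\[\dim_W^{\bq}\ker R_M
=n_{\emptyset}+\frac{n_s}{1+q_s}+\frac{n_t}{1+q_t},\]
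where $n_{\emptyset},n_s,n_t$ are integer-valued functions of $\bq$
that are locally constant off the curves $q_s=q_t$ and $q_sq_t=1$.
\end{Theorem}

The original proof finds the eigenvectors of $st$ by solving a pair of
recurrences. It then splits $\LW$ into four modules over the subgroup
generated by $st$, compares dimensions over this subgroup with
dimensions over $W$, and diagonalizes matrices of Laurent polynomials.
The proof given here needs none of these steps, and it works equally
well for complex coefficients.

It has three parts. First, an identity between $2\times2$ matrices
gives a quadratic relation satisfied by every eigenvector of $st$
(Lemma~\ref{lem:key}). This relation determines all the atoms of the
spectral measure of $st$ (Proposition~\ref{prop:atoms}). Second, the
trace of the Hecke algebra is a class function on $W$, so one can write
it as an integral of characters simply by checking on conjugacy classes
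(Proposition~\ref{prop:trace}). Third, the same integral computes
dimensions of kernels, and its integrand is constant off a finite set.
Only the atoms matter, and we read off the answer
(Theorem~\ref{thm:final}). The tools from analysis are the spectral
theorem, the mean ergodic theorem and dominated convergence.

\begin{Remark}
Several ingredients have earlier sources. The passage to the group
algebra comes from \cite{OS11}. The central role of the eigenvalues of
$st$, the masses in Proposition~\ref{prop:atoms}, and the use of
$2\times2$ blocks of Laurent polynomials are all in \cite{OS14}.
Proposition~\ref{prop:trace} is a weak form of the Plancherel formula
for affine Hecke algebras of rank one, due to Matsumoto
\cite[\S2.6]{Mat} (see also Parkinson \cite{Par}). It can also be
obtained from the law of two free projections, which goes back to
Voiculescu \cite{Voi}. Those approaches compute the whole measure, by
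shifting contours or by the $S$-transform, and we avoid that
computation. Integrating a generically constant rank is the usual proof
of the Atiyah Conjecture for $\bbZ$; see \cite{Lueck}, and
\cite[Section~2]{SS} for measures with atoms. Results of Atiyah type
for general free variables whose atoms have rational masses are proved
in \cite{SS,ACSY}.

The simplification rests on Lemma~\ref{lem:key}, which we have not
found in the literature. Its proof borrows two familiar devices. One is
a sign operator on a tree, as in the Fredholm module arguments of
Connes \cite{Con} and Linnell \cite{Lin}. The other is to evaluate a
commutation relation on an eigenvector, as in the virial theorem. Mai,
Speicher and Yin \cite{MSY} use commutators of finite rank to control
kernels in a related way.
\end{Remark}

\section{The Hecke algebra of the infinite dihedral group}
\label{s:hecke}

We extend scalars to $\bbC$, taking inner products to be linear in the
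first variable. For a real matrix this replaces the projection onto the
kernel by its complexification, so the dimension is unchanged. Fix
$\bq$, write $e=e_1$ for the unit of the Hecke algebra, and put
\[\alpha=\frac{1-q_s}{1+q_s},\qquad\beta=\frac{1-q_t}{1+q_t}.\]

The space $\LW$ is the orthogonal sum of the planes with bases
$(e_w,e_{sw})$, where $|sw|>|w|$. By the multiplication rules,
\[T_se_w=\sqrt{q_s}\,e_{sw},\qquad
T_se_{sw}=\sqrt{q_s}\,e_w+(q_s-1)e_{sw}.\]
Hence left multiplication by $2a_s-1=\alpha+2T_s/(1+q_s)$ acts on each
of these planes by the reflection
\begin{equation}\label{eq:block}
\begin{pmatrix}\alpha&\sqrt{1-\alpha^2}\\
\sqrt{1-\alpha^2}&-\alpha\end{pmatrix}.
\end{equation}
Right multiplication has the same matrix on the planes $(e_w,e_{ws})$
with $|ws|>|w|$. The corresponding statements hold for $t$, with
$\beta$ in place of $\alpha$. Thus $s\mapsto 2a_s-1$ and
$t\mapsto 2a_t-1$ define a homomorphism from $\bbC W$ to the Hecke
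algebra, and through it $W$ acts unitarily on both sides of $\LW$. We
denote the two actions by juxtaposition. Note that $ye=ey$ for
$y\in\bbC W$.

Define $\tau(y)=\ip{ye}{e}$ for $y\in\bbC W$. Then
\[\tau(sy)=\ip{ye}{se}=\ip{ey}{es}=\ip{eys}{e}=\tau(ys),\]
and likewise for $t$, so $\tau$ is a class function on $W$. By
\eqref{eq:block}, $\tau(s)=\alpha$ and $\tau(t)=\beta$.

Let $u=st$. Every element of $W$ is $u^k$ or $su^k$ for some
$k\in\bbZ$. Since $sus=u^{-1}$, the element $u^k$ is conjugate to
$u^{-k}$, and $su^k$ is conjugate to $u^{-1}(su^k)u=su^{k+2}$. So
$su^k$ is conjugate to $s$ for even $k$ and to $su=t$ for odd $k$, and
\begin{equation}\label{eq:reflections}
\tau(su^k)=\begin{cases}\alpha&\text{if $k$ is even,}\\
\beta&\text{if $k$ is odd.}\end{cases}
\end{equation}

\section{The action of $st$ on $\LW$}

In this section $W$ acts on the left, and $\bbT$ is the unit circle.

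\begin{lemma}\label{lem:key}
If $x\in\LW$ satisfies $ux=zx$ with $z\in\bbT$, then
\[|\ip{x}{e}|^2+|\ip{sx}{e}|^2=(\alpha+z\beta)\ip{sx}{x}.\]
\end{lemma}

\begin{proof}
Let $D_s$ be the operator that multiplies $e_w$ by $1$ if $|sw|>|w|$
and by $-1$ otherwise. Define $D_t$ in the same way. Each $w\neq1$ is
shortened by exactly one of $s$ and $t$, and $1$ is shortened by
neither. Therefore
\begin{equation}\label{eq:rankone}
\ip{(D_s+D_t)v}{v}=2|\ip{v}{e}|^2\qquad\text{for all }v\in\LW.
\end{equation}
On each plane $(e_w,e_{sw})$ the operator $D_s$ is diagonal with
entries $1,-1$, so \eqref{eq:block} gives $sD_s+D_ss=2\alpha$. Thus
$D_s+sD_ss=2\alpha s$, and similarly $D_t+tD_tt=2\beta t$. Evaluate
both identities on $x$. The hypothesis says that $tx=z\,sx$, and
$|z|=1$, so we get
\begin{align*}
\ip{D_sx}{x}+\ip{D_ssx}{sx}&=2\alpha\ip{sx}{x},\\
\ip{D_tx}{x}+\ip{D_tsx}{sx}&=2z\beta\ip{sx}{x}.
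\end{align*}
Add these equations and apply \eqref{eq:rankone} to $v=x$ and $v=sx$.
\end{proof}

Let $\mu$ be the spectral measure of the unitary operator $u$ at the
vector $e$. It is a probability measure on $\bbT$ with
$\int z^k\,d\mu=\tau(u^k)$ for all $k\in\bbZ$. If $P_z$ is the
orthogonal projection onto $\ker(u-z)$, then
$\mu(\{z\})=\ip{P_ze}{e}$.

\begin{proposition}\label{prop:atoms}
We have $\mu(\{z\})=\frac12|\alpha+z\beta|$ for $z=\pm1$, and
$\mu(\{z\})=0$ for every other $z\in\bbT$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:key} to $x=P_ze$:
\begin{equation}\label{eq:atom}
\mu(\{z\})^2+|\ip{sx}{e}|^2=(\alpha+z\beta)\ip{sx}{x}.
\end{equation}
Since $us=su^{-1}$, the vector $sx$ lies in $\ker(u-z^{-1})$. If
$z\neq\pm1$, it is therefore orthogonal to $x$, and \eqref{eq:atom}
forces $\mu(\{z\})=0$.

If $z=\pm1$, then $P_zsx=sx$, so $\ip{sx}{x}=\ip{sx}{e}$. Call this
number $c$. The mean ergodic theorem gives
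$x=\lim_N\frac1N\sum_{k=0}^{N-1}z^ku^ke$, so by
\eqref{eq:reflections},
\[c=\lim_{N\to\infty}\frac1N\sum_{k=0}^{N-1}z^k\tau(su^k)
=\frac{\alpha+z\beta}{2}.\]
Now \eqref{eq:atom} reads $\mu(\{z\})^2+c^2=2c^2$, whence
$\mu(\{z\})=|c|$.
\end{proof}

\section{Decomposition of the trace}

For $z\in\bbT$, let $\rho_z$ be the unitary representation of $W$ with
\[\rho_z(s)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\rho_z(t)=\begin{pmatrix}0&z^{-1}\\z&0\end{pmatrix},\qquad
\rho_z(u)=\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}.\]
Let $\chi$ range over the four homomorphisms $W\to\{\pm1\}$, and put
\[c_\chi=\tfrac12\bigl(\alpha\chi(s)+\beta\chi(t)\bigr).\]

\begin{proposition}\label{prop:trace}
For every $y\in\bbC W$,
\[\tau(y)=\frac12\int_{\bbT\setminus\{\pm1\}}\tr\rho_z(y)\,d\mu(z)
+\sum_\chi\max(c_\chi,0)\,\chi(y).\]
\end{proposition}

\begin{proof}
We first check that
\begin{equation}\label{eq:classfn}
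\tau(y)=\frac12\int_{\bbT}\tr\rho_z(y)\,d\mu(z)
+\frac12\sum_\chi c_\chi\,\chi(y).
\end{equation}
Both sides are linear extensions of class functions, so it is enough to
take $y=u^k$, $s$ or $t$. For $y=u^k$ the first term on the right is
$\frac12(\tau(u^k)+\tau(u^{-k}))=\tau(u^k)$. The second term vanishes,
because reversing the signs of both $\chi(s)$ and $\chi(t)$ preserves
$\chi(u)$ and negates $c_\chi$. For $y=s$ the first term vanishes, and
the second is $\frac14\sum_\chi(\alpha+\beta\chi(u))=\alpha$. The case
$y=t$ is symmetric.

For $z=\pm1$, the representation $\rho_z$ is the sum of the two
characters $\chi$ with $\chi(u)=z$. For each of them
$\mu(\{z\})=|c_\chi|$, by Proposition~\ref{prop:atoms}. Moving the
points $\pm1$ from the integral in \eqref{eq:classfn} to the sum gives
$\chi(y)$ the coefficient $\frac12(|c_\chi|+c_\chi)=\max(c_\chi,0)$.
\end{proof}

\section{Kernels of $\bbC W$-matrices}

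Let $M$ be an $m\times n$ matrix over $\bbC W$. For a
finite-dimensional representation $\pi$ of $W$, let $\pi(M)$ be the
block matrix $(\pi(M_{ij}))$, and let $\nul\pi(M)$ be its number of
rows minus its rank.

\begin{lemma}\label{lem:kernel}
We have
\[\dim_W^{\bq}\ker R_M
=\frac12\int_{\bbT\setminus\{\pm1\}}\nul\rho_z(M)\,d\mu(z)
+\sum_\chi\max(c_\chi,0)\nul\chi(M).\]
\end{lemma}

\begin{proof}
Let $M^*$ be the conjugate transpose of $M$, with $w^*=w^{-1}$. Choose
$C$ larger than the sum of the absolute values of all coefficients of
all entries of $M$, and set $B=I-C^{-2}MM^*$. In every unitary
representation $M$ has norm at most $C$, so $B$ acts as a positive
contraction. By the spectral theorem, the powers of
$R_B=1-C^{-2}R_M^*R_M$ converge strongly to the projection onto
$\ker R_M$. Hence, with $y_k=\sum_{i=1}^m(B^k)_{ii}\in\bbC W$,
\[\tau(y_k)=\sum_{i=1}^m\ip{\epsilon_iB^k}{\epsilon_i}
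\longrightarrow\dim_W^{\bq}\ker R_M.\]
In the same way, for $\pi=\rho_z$ or $\pi=\chi$, the numbers
$\tr\pi(y_k)=\tr\pi(B)^k$ lie in $[0,2m]$ and converge to
$\nul\pi(M)$. Apply Proposition~\ref{prop:trace} to $y_k$ and use
dominated convergence.
\end{proof}

The entries of $\rho_z(M)$ are Laurent polynomials in $z$. Let $d$ be
$2m$ minus the rank of this matrix over the field $\bbC(z)$, and let
$d_\chi=\nul\chi(M)$. We label $\chi$ by the signs of $\chi(s)$ and
$\chi(t)$, in that order. The five integers
$d,d_{++},d_{+-},d_{-+},d_{--}$ depend only on $M$, and not on $\bq$.
The theorem of the introduction is contained in the following
statement.

\begin{theorem}\label{thm:final}
For every matrix $M$ over $\bbC W$ and all $q_s,q_t>0$,
\[\dim_W^{\bq}\ker R_M
=n_{\emptyset}+\frac{n_s}{1+q_s}+\frac{n_t}{1+q_t},\]
where the integers may be taken from any row of the following table
whose conditions hold.
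{\small
\[\begin{array}{c|c|c|c}
 & n_{\emptyset} & n_s & n_t\\ \hline
q_sq_t\le1,\ q_s\le q_t & d-d_{++} & d_{++}+d_{+-}-d & d_{++}-d_{+-}\\
q_sq_t\le1,\ q_s\ge q_t & d-d_{++} & d_{++}-d_{-+} & d_{++}+d_{-+}-d\\
q_sq_t\ge1,\ q_s\le q_t & d_{--} & d_{+-}-d_{--} & d-d_{--}-d_{+-}\\
q_sq_t\ge1,\ q_s\ge q_t & d_{--} & d-d_{--}-d_{-+} & d_{-+}-d_{--}
\end{array}\]}
\end{theorem}

\begin{proof}
A nonzero minor of $\rho_z(M)$ has finitely many zeros, so
$\nul\rho_z(M)=d$ for all but finitely many $z$. By
Proposition~\ref{prop:atoms}, the restriction of $\mu$ to
$\bbT\setminus\{\pm1\}$ has no atoms, and its total mass is
\[1-\tfrac12|\alpha+\beta|-\tfrac12|\alpha-\beta|
=1-\max(|\alpha|,|\beta|).\]
Lemma~\ref{lem:kernel} therefore gives
\begin{equation}\label{eq:answer}
\dim_W^{\bq}\ker R_M=d\cdot\frac{1-\max(|\alpha|,|\beta|)}{2}
+\sum_\chi d_\chi\max(c_\chi,0).
\end{equation}
Put $p_s=1/(1+q_s)$ and $p_t=1/(1+q_t)$, so that $\alpha=2p_s-1$ and
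$\beta=2p_t-1$. Then
\begin{align*}
c_{++}=-c_{--}&=\tfrac12(\alpha+\beta)=p_s+p_t-1=(1-q_sq_t)\,p_sp_t,\\
c_{+-}=-c_{-+}&=\tfrac12(\alpha-\beta)=p_s-p_t=(q_t-q_s)\,p_sp_t.
\end{align*}
The conditions in each row of the table thus fix the signs of
$\alpha\pm\beta$ and of every $c_\chi$. In the four rows
$\max(|\alpha|,|\beta|)$ equals $\alpha$, $\beta$, $-\beta$, $-\alpha$,
respectively, so the coefficient of $d$ in \eqref{eq:answer} equals
$1-p_s$, $1-p_t$, $p_t$, $p_s$. Collecting the coefficients of $1$,
$p_s$ and $p_t$ gives the table.
\end{proof}

\end{document}
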